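\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\half}{\tfrac12}

\title[Double covers realizing symplectically rigid operators]{Calabi-Yau double covers realizing\\ symplectically rigid operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Doran and Malmendier that the symplectically rigid Calabi-Yau operators are realized by families of Jacobian elliptic Calabi-Yau varieties, obtained by iterated twists from a pencil of quadrics. We derive every family from one of four pencils of K3 surfaces by a single kind of twist, and write it as a double cover of a product of projective lines. The Calabi-Yau property then follows from a degree count and the convergence of one integral. As in the original proof, the operators of the odd case are realized through their exterior squares. We show that this cannot be avoided in dimension at most four.
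\end{abstract}

\maketitle

\section{Introduction}

The periods of a one-parameter family of Calabi-Yau varieties satisfy a linear differential equation, the Picard-Fuchs equation. Its role in mirror symmetry goes back to Candelas, de la Ossa, Green and Parkes \cite{CdGP}, who used the equation of the mirror quintic to predict numbers of rational curves. That equation is hypergeometric and has a point of maximally unipotent monodromy. Doran and Morgan \cite{DoMo} classified the variations of Hodge structure of this kind and found fourteen equations. Almkvist, van Enckevort, van Straten and Zudilin \cite{AESZ} collected hundreds of further operators with the same formal properties, called Calabi-Yau operators. One would like to know which of them come from Calabi-Yau families.

Rigid operators are the natural first case. Katz \cite{Katz} built all linearly rigid local systems from systems of rank one, and Bogner and Reiter \cite{BR} did the same for $\operatorname{Sp}(4,\C)$-rigid ones. Their work gives a list of $60$ symplectically rigid Calabi-Yau operators. Doran and Malmendier \cite{DM} realized this list by an iterative twist construction, which was developed further in \cite{MS}. Closely related threefolds fibered by K3 surfaces were studied by Doran, Harder, Novoseltsev and Thompson \cite{DHNT1,DHNT2}.

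The only proof of the realization theorem that we know is the one in \cite{DM}. It works with Weierstrass models, whose singular fibers and minimality are examined case by case. Besides the basic twist it sets up two variants, a two-parameter twist and a twist by rational elliptic surfaces over Hirzebruch surfaces. The purpose of this article is to give a proof that needs neither the variants nor the case-by-case geometry.

\section{Summary of results}

Put $B=\PP^1\setminus\{0,1,\infty\}$. A \emph{Calabi-Yau $n$-fold} is a normal projective variety of dimension $n$ with canonical singularities, trivial dualizing sheaf, and $h^k(\mathcal O)=0$ for $0<k<n$. It is \emph{Jacobian elliptic} if it has a fibration with a section whose general fiber is a smooth curve of genus one. The \emph{Picard-Fuchs operator} of a family with top-form $\eta_t$ is the operator of least order annihilating all periods of $\eta_t$, taken on a resolution of the general fiber.

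The construction starts from the quadric pencil $X_0^2+X_1^2+2\psi X_0X_1=0$. After completing the square and setting $t=\psi^2$, this is
\begin{equation}\label{quadric}
 y^2=1-t .
\end{equation}
The $60$ operators fall into four cases, recalled in Section~\ref{sec:list}. We prove \cite[Thm.~2.1]{DM} in the following form.

\begin{theorem}\label{main}
Let $L$ be a symplectically rigid Calabi-Yau operator with maximally unipotent monodromy at $t=0$. In the hypergeometric, extra and even cases put $n=3$ and $L_t=L$. In the odd case put $n=4$ and let $L_t$ be the exterior square of $L$, normalized as in Lemma~\ref{lem:YY}.

Then $L_t$ is the Picard-Fuchs operator of a projective family $\pi:X\to B$ of Jacobian elliptic Calabi-Yau $n$-folds, obtained from \eqref{quadric} by the iterative twist construction. The construction provides
\begin{enumerate}
\item transcendental $n$-cycles $\Sigma(t)$ near $t=0$, built as iterated warped products,
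\item a holomorphic top-form $\eta_t$ on each fiber $X_t$,
\end{enumerate}
such that the period $\int_{\Sigma(t)}\eta_t$ extends holomorphically to the unit disk and is annihilated by $L_t$.
\end{theorem}

The passage to the exterior square is also how the odd case is realized in \cite[\S9, case (4)]{DM}. Proposition~\ref{prop:odd} shows that without it the statement is false in the dimensions $n\le4$ used there.

Three observations shorten the proof.
\begin{itemize}
\item[(a)] If one keeps the equation $y^2=F$ produced by the twists, the fibers are double covers of $(\PP^1)^n$. The dualizing sheaf is trivial as soon as $F$ has degree at most four in each variable.
\item[(b)] The even operators arise from the basic twist, applied to K3 families that the extra case needs anyway. One recurrence gives both cases.
\item[(c)] The singularities are controlled by the volume $\int|F|^{-1}$. Its finiteness passes from one dimension to the next by a one-variable estimate.
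\end{itemize}

The twist, its effect on periods, the five base transformations, and the choice of invariants in the hypergeometric case are due to Doran and Malmendier. We reprove what we use. Four coincidences between even and extra operators, which underlie (b), are visible in the tables of \cite{Alm,DM}; see \cite{ASZ} for related identities of Clausen type. The criterion of square-integrability for canonical singularities and the use of Deligne's semisimplicity theorem in Lemma~\ref{lem:PF} are standard.

Section~\ref{sec:ops} lists the operators and Section~\ref{sec:example} gives an example. Section~\ref{sec:twist} treats twists in general, and Section~\ref{sec:families} constructs the families. The proof is completed in Section~\ref{sec:proof}.

\section{Hypergeometric and Calabi-Yau type operators}\label{sec:ops}

\subsection{Hypergeometric operators}
Write $\theta=t\frac{d}{dt}$. We call a Fuchsian operator \emph{moderate} if it is singular only at $0,1,\infty$ and its exponents are real, equal to $0$ at $t=0$, greater than $-1$ at $t=1$, and positive at $t=\infty$.

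For $e_1,\dots,e_l\in(0,1)$ the operator
\[
 H(e_1,\dots,e_l)=\theta^l-t(\theta+e_1)\cdots(\theta+e_l)
 \quad\text{annihilates}\quad
 \sum_{k\ge0}\frac{(e_1)_k\cdots(e_l)_k}{k!^{\,l}}\,t^k .
\]
It is irreducible. Its exponents are $0,\dots,0$ at $0$, they are $0,\dots,l-2$ and $l-1-\sum e_r$ at $1$, and they are $e_1,\dots,e_l$ at $\infty$ \cite[\S\S2--3]{BH}. We always have $\sum e_r=l/2$, so all these operators are moderate.

\subsection{The rigid Calabi-Yau operators}\label{sec:list}
Throughout we use the notation
\[
 \cN=\{2,3,4,6\},\qquad \nu=\tfrac1m\ \ (m\in\cN),\qquad \delta=\half-\nu,\qquad h_\mu(\theta)=(\theta+\mu)(\theta+1-\mu).
\]
As in \cite{DM}, Theorem~\ref{main} is a statement about the following list from \cite[\S6]{BR}. Its members, like all Calabi-Yau operators, are irreducible.

\smallskip
\noindent\emph{Hypergeometric case} (14 operators). These are $H(p,q,1-q,1-p)$, where either $(p,q)=(\frac1N,\frac1m)$ with $N,m\in\cN$, or $(p,q)$ is one of the \emph{exceptional pairs}
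\[
 (\tfrac15,\tfrac25),\quad(\tfrac18,\tfrac38),\quad(\tfrac1{10},\tfrac3{10}),\quad(\tfrac1{12},\tfrac5{12}).
\]

\noindent\emph{Extra case} (16 operators). With $2\rho=1+\kappa^2-\lambda^2$, these are
\begin{equation}\label{extra}
 \theta^4-2t(\theta+\half)^2(\theta^2+\theta+\rho)+t^2(\theta+\half)(\theta+\tfrac32)\big((\theta+1)^2-\lambda^2\big),
\end{equation}
where $(\kappa,\lambda)$ is one of $(\half,\delta)$, $(\delta,\half)$, $(0,2\delta)$, $(\delta,\delta)$, $(2\delta,0)$. In the parameters of \cite{DM} one has $(\kappa,\lambda)=(1-p-q,\,q-p)$.

\smallskip
\noindent\emph{Even case} (16 operators). With $\mu=\frac1N$ and $N\in\cN$, these are
\begin{equation}\label{even}
 \theta^4-t\,h_\mu(\theta)\,(2\theta^2+2\theta+\nu^2-\nu+1)+t^2\,h_\mu(\theta)\,h_\mu(\theta+1).
\end{equation}

\noindent\emph{Odd case} (14 operators). Take $(p,q)$ as in the hypergeometric case, and put $P=p(1-p)$, $Q=q(1-q)$, $S=P+Q$. The operators are\footnote{This is the formula of \cite[\S3.2]{Alm}. In \cite{DM} the term $p^2q^2$ is printed with the opposite sign.}
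\begin{equation}\label{odd}
\begin{split}
 \theta^4&-t\Big(2\theta^2(\theta+1)^2+\tfrac{5+S}2\,\theta(\theta+1)+\tfrac{2+S-PQ}4\Big)\\
 &+t^2\Big((\theta+1)^2-\tfrac{(p-q)^2}4\Big)\Big((\theta+1)^2-\tfrac{(1-p-q)^2}4\Big).
\end{split}
\end{equation}

\subsection{Exterior squares}
The odd operators were introduced as Yifan Yang pullbacks of hypergeometric operators of order five \cite{Alm}. For completeness we verify the relation.

\begin{lemma}\label{lem:YY}
As $y,z$ run over the solutions of \eqref{odd}, the functions $(1-t)^{3/2}(y\,\theta z-z\,\theta y)$ span the solutions of $H(p,q,\half,1-q,1-p)$.
\end{lemma}

\begin{proof}
With $s=1-t$, the operator \eqref{odd} is the composition $\theta^2s^2\theta^2+\theta E_1\theta+E_0$, where
\[
 E_1=-\tfrac{5+S}2\,t+\tfrac{7+2S}4\,t^2,\qquad
 E_0=-\tfrac{2+S-PQ}4\,t+\tfrac{12+8S+(P-Q)^2}{16}\,t^2 .
\]
It is equivalent to the system $\theta y_0=y_1$, $\theta y_1=s^{-2}y_2$, $\theta y_2=y_3-E_1y_1$, $\theta y_3=-E_0y_0$. Let $W_{ij}$ be the minors of two solutions, and put $W=W_{01}$ and $J=\theta s^2\theta+E_1$. Differentiating repeatedly gives
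\begin{gather*}
 W_{02}=s^2\theta W,\qquad W_{03}+W_{12}=JW,\qquad 2W_{13}=\theta JW,\\
 W_{23}=s^2(\theta W_{13}-E_0W),\qquad \theta W_{23}=E_0W_{02}-E_1W_{13}.
\end{gather*}
Hence $J\theta JW=2(s^2E_0\theta+\theta s^2E_0)W$. Now $Js^{-3/2}=s^{-1/2}J_0$ with $J_0=s\theta^2+t\theta-(1+\frac S2)t$, and $\theta s^{-1/2}=s^{-3/2}(s\theta+\frac t2)$. So $s^{3/2}W$ is annihilated by
\[
 J_0\big(s\theta+\tfrac t2\big)J_0-4sE_0\theta-2t\big(s\tfrac{dE_0}{dt}+E_0\big).
\]
Expanding with $\theta t=t(\theta+1)$ gives $s^2\big(\theta^5-t(\theta+\half)h_p(\theta)h_q(\theta)\big)$. The span in question is non-zero and monodromy invariant, so by irreducibility it contains all solutions.
\end{proof}

\section{A first example}\label{sec:example}

In \eqref{quadric}, replace $t$ by $t/(4v(1-v))$ and multiply the right side by $v^2(1-v)^2$. Doing this three times, with $v=x_1,x_2,x_3$, gives
\[
 y^2=\Pi^2-\frac{t}{64}\,\Pi,\qquad \Pi=\prod_{r=1}^3x_r(1-x_r).
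\]
The right side has degree four in each variable. For small $t$ the torus $|x_r|=\half$ lifts to the sheet $y=\Pi\sqrt{1-t/(64\Pi)}$. By the residue theorem, the integral of $dx_1\wedge dx_2\wedge dx_3/y$ over this lift is $(2\pi\sqrt{-1})^3$ times
\[
 \sum_{k\ge0}\frac{(\half)_k}{k!}\binom{2k}{k}^3\Big(\frac t{64}\Big)^k=\sum_{k\ge0}\frac{(\half)_k^4}{k!^4}\,t^k ,
\]
which solves $H(\half,\half,\half,\half)$. All the other families are built in the same way.

\section{The twist construction}\label{sec:twist}

\subsection{Twists and their periods}
We consider equations $y^2=F(t,x_1,\dots,x_n)$, with $F$ polynomial in $t$ and rational in $x$, together with the form
\[
 \eta_t=\frac{dx_1\wedge\dots\wedge dx_n}{y}.
\]
A \emph{generalized functional invariant} is a triple $(i,j,\alpha)$ with integers $i,j\ge1$ and $\alpha\in\{\half,1\}$. It determines the functions
\[
 w(v)=v^2(1-v)^{2\alpha},\qquad \phi(v)=\frac{c}{v^i(1-v)^j},\qquad\text{where } c=\frac{i^ij^j}{(i+j)^{i+j}} .
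\]
The only critical point of $\phi$ in $\C\setminus\{0,1\}$ is $v=i/(i+j)$, where $\phi=1$. The \emph{twist} of $F$ is
\[
 (TF)(t,x,v)=w(v)\,F\big(t\phi(v),x\big),\qquad v=x_{n+1}.
\]
For polynomials $a(t)$ and $b(t)\ne0$ with $a(0)=1$ and $b(0)=0$, the \emph{base transformation} of an $F$ that is linear in $t$ is
\[
 F^{a,b}(t,x)=a(t)\,F\big(b(t)/a(t),x\big).
\]
Remark~\ref{rem:W} identifies these operations with those of \cite{DM}.

We define cycles for small $|t|$ by induction, using principal branches of all roots. For \eqref{quadric}, $\Sigma(t)$ is the point $y=\sqrt{1-t}$. For $TF$ we take the warped product
\begin{equation}\label{warp}
 \big\{\big(x,\,v,\,v(1-v)^\alpha y\big)\ :\ |v|=\half,\ (x,y)\in\Sigma(t\phi(v))\big\}.
\end{equation}
For $F^{a,b}$ we take $\Sigma(b/a)$ and multiply $y$ by $a^{1/2}$. Each of these cycles is a lift of the torus $|x_r|=\half$ to the locus $y\ne0$. Put $\omega_F(t)=(2\pi\sqrt{-1})^{-n}\int_{\Sigma(t)}\eta_t$. Then
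\begin{equation}\label{bc}
 \omega_{1-t}=\sum_{k\ge0}\frac{(\half)_k}{k!}\,t^k,\qquad \omega_{F^{a,b}}=a^{-1/2}\,\omega_F(b/a).
\end{equation}

\begin{lemma}\label{lem:residue}
If $\omega_F=\sum f_kt^k$, then $\omega_{TF}=\sum\gamma_kf_kt^k$ with
\[
 \gamma_k=\frac{\prod_{r=0}^{i+j-1}\big(\frac{\alpha+r}{i+j}\big)_k}{\prod_{r=1}^{i}\big(\frac ri\big)_k\ \prod_{r=0}^{j-1}\big(\frac{\alpha+r}j\big)_k}.
\]
\end{lemma}

\begin{proof}
By \eqref{warp},
\[
 \omega_{TF}(t)=\frac1{2\pi\sqrt{-1}}\oint_{|v|=1/2}\omega_F\big(t\phi(v)\big)\,\frac{dv}{v(1-v)^\alpha}.
\]
Integrate term by term. Then $\gamma_k$ is the coefficient of $v^{ik}$ in $c^k(1-v)^{-jk-\alpha}$, which is $c^k(\alpha)_{(i+j)k}/\big((1)_{ik}(\alpha)_{jk}\big)$. Now use $(z)_{lk}=l^{lk}\prod_{r=0}^{l-1}(\frac{z+r}l)_k$.
\end{proof}

We need eight twists $T_N$. We write $w_N,\phi_N$ for their functions.
\[
\renewcommand{\arraystretch}{1.3}
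\begin{array}{c|cccc}
 N&2&3&4&6\\
 (i,j,\alpha)&(1,1,1)&(2,1,1)&(1,1,\half)&(2,1,\half)\\ \hline
 N&5&8&10&12\\
 (i,j,\alpha)&(4,1,1)&(4,4,1)&(4,1,\half)&(4,2,\half)
\end{array}
\]
Cancelling common factors in Lemma~\ref{lem:residue} gives
\begin{align}
 \gamma_k&=\frac{(\frac1N)_k\,(1-\frac1N)_k}{(\half)_k\;k!}&&(N\in\cN),\label{g1}\\
 \gamma_k&=\frac{(p)_k(q)_k(1-q)_k(1-p)_k}{(\frac14)_k(\half)_k(\frac34)_k\;k!}&&(N=5,8,10,12),\label{g2}
\end{align}
where in \eqref{g2} the pair $(p,q)$ is the exceptional pair with $p=\frac1N$.

\subsection{Double covers}
Call $F$ \emph{quartic} if it is a polynomial of degree at most four in each $x_r$.

\begin{lemma}\label{lem:degree}
Let $F$ be quartic, of degree $d$ in $t$. If $d=1$ and $N\in\cN$, or if $d\le2$ and $N=2$, then $T_NF$ is quartic, of degree $d$ in $t$.
\end{lemma}

\begin{proof}
For $0\le k\le d$, the function $w\phi^k=c^kv^{2-ki}(1-v)^{2\alpha-kj}$ is a polynomial of degree at most four.
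\end{proof}

A quartic $F$ is a family of sections of $\mathcal O(4,\dots,4)=\mathcal K^{-2}$, where $\mathcal K$ is the canonical bundle of $(\PP^1)^n$. Hence $y^2=F$ defines a projective family of double covers $X_t\to(\PP^1)^n$. For any $F$, define the \emph{volume}
\[
 V_F(t)=\int_{\C^n}\frac{dA(x)}{|F(t,x)|},
\]
where $dA$ is Lebesgue measure. Up to a constant factor this is the squared $L^2$-norm of $\eta_t$.

\begin{lemma}\label{lem:CY}
Let $F$ be quartic and $n\ge1$. If $V_F(t)<\infty$, then $X_t$ is a Calabi-Yau $n$-fold whose dualizing sheaf is generated by $\eta_t$.
\end{lemma}

\begin{proof}
The substitution $(x_r,y)\mapsto(x_r^{-1},x_r^{-2}y)$ preserves the shape of the equation, of $\pm\eta_t$ and of the volume. So in every chart $X_t$ is a hypersurface, and $\eta_t$ is the Poincar\'e residue generating its dualizing sheaf. The direct image of $\mathcal O_{X_t}$ is $\mathcal O\oplus\mathcal K$, so $X_t$ is connected and $h^k(\mathcal O_{X_t})=0$ for $0<k<n$.

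The function $|z|^{-2}$ is not integrable near $0\in\C$. Hence the branch divisor is reduced, and $X_t$ is normal. For the same reason the pullback of $\eta_t$ to a resolution, being square-integrable, has no poles. So the singularities are canonical.
\end{proof}

The next lemma passes from one period to all of them.

\begin{lemma}\label{lem:PF}
Let $F$ be quartic, $n\geq1$, and $V_F(t)<\infty$ for all but finitely many $t$. If an operator $L$ with polynomial coefficients annihilates $\omega_F$, then it annihilates every period of $\eta_t$.
\end{lemma}

\begin{proof}
Resolve the total space without changing its smooth locus. Over a non-empty Zariski open set $U\subset B$ this gives a smooth projective family of resolutions $\tilde X_t$. By Lemma~\ref{lem:CY}, $H^{n,0}(\tilde X_t)$ is the line spanned by $\eta_t$. The cycles $\Sigma(t)$ lift, since $y\neq0$ on them.

By Deligne's theorem \cite[Prop.~1.13]{Del}, the variation $H^n(\tilde X_t,\C)$ is a direct sum of complex subvariations of Hodge structure whose local systems are irreducible. As $h^{n,0}=1$, the form $\eta$ lies in a single summand $\mathbb W$. The flat functionals on $\mathbb W$ that vanish identically on $L\eta$ form a local subsystem of $\mathbb W^\vee$. It contains integration over $\Sigma(t)$, which is non-zero because $\omega_F(0)=1$. So it is all of $\mathbb W^\vee$, and $L\eta=0$.
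\end{proof}

\begin{proposition}\label{prop:volume}
Let $F$ be quartic, with $V_F(t)<\infty$ for all but finitely many $t$, and let $\omega_F$ be annihilated by a moderate operator $L$. Then every twist of $F$ satisfies $V_{TF}(t)<\infty$ for all $t\in B$.
\end{proposition}

\begin{proof}
Outside a finite set, $V_F$ is a constant multiple of $\int\eta\wedge\bar\eta$. So it is a Hermitian form in the periods with locally constant coefficients. The periods solve $L$, by Lemma~\ref{lem:PF} for $n\geq1$ and trivially for $n=0$. Since $L$ is moderate, $V_F$ is, apart from that finite set, locally bounded on $B$, and there are $\varepsilon,M>0$ with
\[
 V_F(s)=
 \begin{cases}
  O\big(\big|\log|s|\big|^M\big)&s\to0,\\
  O\big(|s-1|^{\varepsilon-2}\big)&s\to1,\\
  O\big(|s|^{-\varepsilon}\big)&s\to\infty.
 \end{cases}
\]
Fix $t\in B$. By Tonelli's theorem,
\[
 V_{TF}(t)=\int_{\C}\frac{V_F(t\phi(v))}{|v|^2\,|1-v|^{2\alpha}}\,dA(v).
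\]
The points $v_0=0,1$ are poles of $\phi$. The roots $v_0$ of $t\phi(v)=1$ are simple, because $t\ne1$. At all these points the integrand is $O(|v-v_0|^{\varepsilon-2})$. At infinity it is $O(|v|^{-3}\log^M|v|)$, and elsewhere it is locally bounded. So the integral converges.
\end{proof}

\section{Combining twists and base transformations}\label{sec:families}

\subsection{Four pencils of K3 surfaces}
For $m\in\cN$ put
\[
 K_m=T_2T_m(1-t)=w_m(x_1)\,w_2(x_2)\,\big(1-t\,\phi_m(x_1)\phi_2(x_2)\big).
\]
By Lemma~\ref{lem:degree}, $T_m(1-t)$ and $K_m$ are quartic and linear in $t$. By \eqref{bc} and \eqref{g1}, their periods are the holomorphic solutions of $H(\nu,1-\nu)$ and $H(\nu,\half,1-\nu)$. Clausen's identity \cite[16.12.2]{DLMF} states that
\begin{equation}\label{clausen}
 \omega_{K_m}(t)={}_3F_2(\nu,\half,1-\nu;1,1;t)=G(t)^2,\qquad G(t)={}_2F_1\big(\tfrac\nu2,\tfrac{1-\nu}2;1;t\big).
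\end{equation}

\subsection{Transformations of the pencils}
We use the following base transformations. Here $z=b/a$, and $(2)$ marks a double point of $z$.
\begin{equation}\label{rows}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccc|cc|c}
 a&b&a-b&z(1)&z(\infty)&(\kappa,\lambda)\\ \hline
 1-t&t(1-t)&(1-t)^2&1&\infty&(\half,\delta)\\
 1-t&-t&1&\infty&1&(\delta,\half)\\
 1&4t(1-t)&(1-2t)^2&0&\infty\,(2)&(0,2\delta)\\
 1-t&-t^2/4&(1-t/2)^2&\infty&\infty&(\delta,\delta)\\
 (1-t)^2&-4t&(1+t)^2&\infty\,(2)&0&(2\delta,0)
\end{array}
\end{equation}
Each $K_m^{a,b}$ is quartic and has degree at most two in $t$. In the second row it is linear in $t$, so that Lemma~\ref{lem:degree} allows all four twists $T_N$ with $N\in\cN$.

\begin{lemma}\label{lem:K3}
In each row of \eqref{rows}, the period of $K_m^{a,b}$ is annihilated by the moderate operator
\begin{equation}\label{L3}
 \theta^3-t(2\theta+1)(\theta^2+\theta+\rho)+t^2(\theta+1)\big((\theta+1)^2-\lambda^2\big),\qquad 2\rho=1+\kappa^2-\lambda^2 .
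\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bc} and \eqref{clausen} the period is $g^2$, where $g=a^{-1/4}G(z)$. The Gauss equation of $G$ has exponents $0,0$ at $0$, exponents $0,\half$ at $1$, and exponents $\frac14\pm\frac\delta2$ at $\infty$. The exponents of the equation of $g$ at a point are obtained by multiplying these by the ramification index of $z$ and subtracting a quarter of the order of $a$.

On $B$ the map $z$ is unramified and avoids $0,1,\infty$, except at the double root of $a-b$ in the last three rows. There the local solutions are holomorphic of orders $0$ and $1$, so that point is ordinary. At $t=0,1,\infty$ the table gives the exponents $0,0$, then $\pm\frac\kappa2$, then $\frac{1\pm\lambda}2$.

A Fuchsian equation of order two with three singular points is determined by its exponents. Comparing exponents, we get
\[
 D^2g=Rg,\qquad\text{where } D=(1-t)\theta,\quad 4R=2\rho t-(1-\lambda^2)t^2 .
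\]
Hence $g^2$ is annihilated by the symmetric square $D^3-4RD-2D(R)$. Since
\[
 (1-t)^{-1}D^3=\theta^3-t\,\theta(\theta+1)(2\theta+1)+t^2\theta(\theta+1)(\theta+2),
\]
this is $1-t$ times \eqref{L3}. Its exponents are $0,0,0$, then $0,\pm\kappa$, then $1,1\pm\lambda$. It is moderate because $0\le\kappa,\lambda\le\frac23$.
\end{proof}

\subsection{Threefolds and fourfolds}
To each operator we assign a family $F$ as follows.
\begin{equation}\label{families}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
 \text{operator}&F\\ \hline
 \text{hypergeometric, }(p,q)=(\frac1N,\frac1m)&T_NK_m\\
 \text{hypergeometric, exceptional with }p=\frac1N&T_NK_4\\
 \text{extra}&T_2K_m^{a,b},\ (a,b)\text{ as in \eqref{rows}}\\
 \text{even, }(\mu,\nu)=(\frac1N,\frac1m)&T_NK_m^{1-t,\,-t}\\
 \text{odd}&T_2\text{ of the hypergeometric family}
\end{array}
\end{equation}

The exceptional families need a change of coordinates. With $\xi=x_2(1-x_2)$ we have $K_4=\xi^2x_1^2(1-x_1)-t\xi x_1/16$. In $y^2=T_NK_4$ substitute $(x_1,y)\mapsto(x_1/w,\,y/w)$, where $w=w_N(x_3)$. Since $i=4$, the equation becomes
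\begin{equation}\label{exc}
 y^2=\xi^2x_1^2\,(w-x_1)-\frac{c\,t}{16}\,\xi\,x_1\,(1-x_3)^{4\alpha-j}.
\end{equation}
The substitution preserves $\eta_t$ and the volume. It is an isomorphism near $\Sigma(t)$, and it commutes with further twists because it does not involve $t$. From now on we use \eqref{exc} as the model of $T_NK_4$ for $N=5,8,10,12$.

\begin{proposition}\label{prop:families}
Each $F$ in \eqref{families} is quartic, and $\omega_F$ is annihilated by the operator $L_t$ of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
The right side of \eqref{exc} is quartic and linear in $t$, because $0\le4\alpha-j\le3$. The other families are quartic by Lemma~\ref{lem:degree}.

The coefficients of $\omega_{K_m}$ are $(\nu)_k(\half)_k(1-\nu)_k/k!^3$. Multiplying by \eqref{g1}, or by \eqref{g2} when $m=4$, gives $(p)_k(q)_k(1-q)_k(1-p)_k/k!^4$. This settles the hypergeometric case. A further twist $T_2$ multiplies by $(\half)_k/k!$, which settles the odd case by Lemma~\ref{lem:YY}.

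For the other two cases, let $u_k$ be the coefficients of the period of $K_m^{a,b}$. Lemma~\ref{lem:K3} says that
\[
 (k+1)^3u_{k+1}-(2k+1)(k^2+k+\rho)\,u_k+k(k^2-\lambda^2)\,u_{k-1}=0 .
\]
For $N\in\cN$ and $\mu=\frac1N$, formula \eqref{g1} gives $(k+1)\gamma_{k+1}=\gamma_k\,h_\mu(k)/(k+\half)$. Multiply the recurrence by $(k+1)\gamma_{k+1}$. Then $f_k=\gamma_ku_k$ satisfies
\[
 (k+1)^4f_{k+1}-2h_\mu(k)(k^2+k+\rho)\,f_k+h_\mu(k-1)\,h_\mu(k)\,\frac{k^2-\lambda^2}{k^2-\frac14}\,f_{k-1}=0 .
\]
The denominator cancels in two ways. If $\mu=\half$, then $h_\mu(k-1)h_\mu(k)=(k^2-\frac14)^2$, and this is the recurrence of the extra operator \eqref{extra}. If $(\kappa,\lambda)=(\delta,\half)$, then the fraction equals $1$ and $2\rho=\nu^2-\nu+1$, and this is the recurrence of the even operator \eqref{even}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Take $F$ from \eqref{families}, and let $\pi:X\to B$ be the family of double covers $y^2=F$.

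\emph{The fibers are Calabi-Yau.} The pencil \eqref{quadric} has volume $|1-t|^{-1}$. Every family that we twist on the way to $F$ is quartic, and its period is annihilated by a moderate operator, either a hypergeometric one or \eqref{L3}. A base transformation replaces $V(t)$ by $|a|^{-1}V(b/a)$, so it keeps the volume finite for all but finitely many $t$. Proposition~\ref{prop:volume} therefore applies at every twist. The last step is a twist, so $V_F(t)<\infty$ for all $t\in B$. By Lemma~\ref{lem:CY}, every fiber is a Calabi-Yau $n$-fold with holomorphic top-form $\eta_t$.

\emph{The fibers are Jacobian elliptic.} Project $X_t$ to $(\PP^1)^{n-1}$ by forgetting $x_1$. Up to the rescaling \eqref{exc}, the equation has the form
\[
 y^2=A\cdot w_m(x_1)\big(1-s\,\phi_m(x_1)\big),
\]
where $A\neq0$ and $s$ are rational functions of $x_2,\dots,x_n$. The function $s$ is non-constant, as it contains the factor $\phi_2(x_2)$. So a general fiber is isomorphic to the curve $y^2=T_m(1-t)$ at a parameter $s\in B$. This is a Calabi-Yau curve by Proposition~\ref{prop:volume} and Lemma~\ref{lem:CY}, hence smooth of genus one. For $m=2,3$ the polynomial $F$ vanishes at $x_1=1$. For $m=4,6$ it is cubic in $x_1$, and so is \eqref{exc}. Thus the branch point $x_1=1$, respectively $x_1=\infty$, is a section.

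\emph{The operator and the period.} The cycles $\Sigma(t)$ are the warped products \eqref{warp}. They are transcendental, since their period $(2\pi\sqrt{-1})^n\omega_F$ is non-zero. By Proposition~\ref{prop:families} we have $L_t\,\omega_F=0$. As $\omega_F$ is holomorphic near $0$ and $L_t$ has no singular point in $0<|t|<1$, the period extends holomorphically to the unit disk. By Lemma~\ref{lem:PF}, $L_t$ annihilates all periods. The Picard-Fuchs operator is therefore a right factor of $L_t$ of positive order. Since $L_t$ is irreducible, the two agree. \hfill$\square$

\begin{remark}\label{rem:W}
Let $g_2,g_3$ be the classical invariants of $F$ as a quartic in $x_1$. Since this quartic has a rational root, $X_t$ is birational to the Weierstrass model $\hat y^2=4\hat x^3-g_2\hat x-g_3$, and $dx_1/y$ corresponds to $\pm d\hat x/\hat y$ \cite[\S20.6]{WW}. The rescaling \eqref{exc} does not change $g_2,g_3$. They are homogeneous of degrees two and three in the coefficients of $F$. So our two operations act by
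\[
 (g_2,g_3)\mapsto\big(w^2g_2(t\phi),\,w^3g_3(t\phi)\big),\qquad (g_2,g_3)\mapsto\big(a^2g_2(b/a),\,a^3g_3(b/a)\big).
\]
After $v\mapsto-v$ these are the defining formulas of \cite[\S\S5.4, 8.2]{DM}, and the curves $y^2=T_m(1-t)$ are those of \cite[\S6.1]{DM}.

For quartic $F$, the invariants are sections of the fourth and sixth powers of the anticanonical bundle of $(\PP^1)^{n-1}$. So the Weierstrass model is normal and $\eta_t$ generates its dualizing sheaf. It has the same finite volume, so its singularities are canonical too. Theorem~\ref{main} thus holds for either model.
\end{remark}

\section{Discussion}

Doran and Malmendier point out that it would be preferable to realize the odd operators directly by threefolds. In general this is impossible. The obstruction is an irrational trace, of the kind that Bogner and Reiter computed to decide integrality of the monodromy \cite[\S3.1.2]{BR}. The following statement is not used in the proof of Theorem~\ref{main}.

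\begin{proposition}\label{prop:odd}
The odd operator \eqref{odd} with $(p,q)=(\frac15,\frac25)$ is not the Picard-Fuchs operator of any family of Calabi-Yau $n$-folds over $B$ with $n\le4$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $\mathbb W\subset H^n(\tilde X_t,\C)$ be the irreducible summand containing $\eta$, as in Lemma~\ref{lem:PF}. Then $\mathbb W$ is dual to the local system of solutions. The exponents at infinity are $1\pm\frac1{10}$ and $1\pm\frac15$. So the monodromy of $\mathbb W$ there has trace $2\cos\frac\pi5+2\cos\frac{2\pi}5=\sqrt5$, and so does that of $\overline{\mathbb W}$.

Cohomology is defined over $\mathbb Q$, so it also contains a Galois conjugate $\mathbb W'$ of $\mathbb W$ with trace $-\sqrt5$. The isotypic components of $\mathbb W'$ and $\overline{\mathbb W'}$ span a real direct summand of the variation. It contains neither $\mathbb W$ nor $\overline{\mathbb W}$, so it has $h^{n,0}=h^{0,n}=0$.

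The corresponding summand of the limit mixed Hodge structure at $t=0$ \cite[Thm.~6.16]{Sch} therefore has only Hodge types $(k,l)$ with $1\le k,l\le n-1\le 3$. The logarithm of the unipotent part of the monodromy has type $(-1,-1)$, so its cube vanishes on this summand. But on $\mathbb W'$, as on $\mathbb W$, the monodromy at $0$ is a unipotent Jordan block of size four. This is a contradiction.
\end{proof}

Like the Weierstrass models of \cite{DM}, our double covers are singular. We have not studied their crepant resolutions or Hodge numbers, about which Theorem~\ref{main} makes no claim.

\end{document}
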